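\documentclass[preprint,onecolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\text{ZZ}}
\newcommand{\CR}{\text{CR}}
\newcommand{\SD}{\text{SD}}
\newcommand{\SA}{\text{SA}}
\newcommand{\D}{\text{D}}
\newcommand{\A}{\text{A}}
\newcommand{\dd}{\,\text{d}}
\newcommand{\tU}{\tilde{\mathbf U}}

\begin{document}

\title{Bending precedes pinching of three-phase stripes: From thin interfaces to exact instability onsets in organic photovoltaics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Illumination can bend or pinch the donor/acceptor stripes of an organic bulk heterojunction. In the five-field Shapira-Gavish-Yochelis model, the onsets of these instabilities have been known only numerically. We determine them, with proofs, in the limit of thin interfaces, for every period, donor-acceptor ratio, charge mobility and recombination rate. The model is not a gradient flow, but the terms that violate detailed balance cancel across each interface, and transverse stability reduces to the sign of a $2\times2$ matrix. Bending always sets in first, above a sharp illumination level that does not depend on the period or the composition. Two staggered pinching modes set in strictly before the cross-roll mode, and the ratio of the onsets can be arbitrarily large. For symmetric blends every onset decreases with the period. At a fixed period, and under an explicit condition met by the material constants used in earlier work, every onset \textit{increases} with the mixing energy. Thus, for thin interfaces, a deeper mixed-phase well promotes pinching, which reverses the design rule suggested by the numerical studies.
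\end{abstract}

\maketitle

\section{Introduction}

An organic photovoltaic (OPV) cell works only as long as its donor (D) and acceptor (A) domains stay connected to the electrodes. These domains form the \textit{bulk heterojunction}, whose ideal shape is an array of stripes. Under light, holes accumulate in the donor and electrons in the acceptor, and the resulting forces act on the D/A interfaces. Most models leave out this feedback. They describe either the formation of the film~\cite{ptz} or charge transport through a frozen morphology~\cite{buxton,saladina}. The mean-field model of Shapira, Gavish and Yochelis~\cite{sgy} includes it, together with a metastable \textit{mixed phase} between the two pure phases.

Shapira, Gavish, Uecker and Yochelis~\cite{sguy} computed the transverse spectrum of stripes in this model for two compositions. They found a bending, or zigzag (ZZ), instability and, at stronger illumination, a pinching, or cross-roll (CR), instability. Both onsets rose when the mixing energy was lowered, and they proposed a deeper mixed-phase well as protection against pinching. We know of no later analytical treatment of these onsets.

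Much more is known at equilibrium. For a linear Coulomb or Yukawa interaction, the wriggling and corrugation of lamellae were analyzed by Muratov~\cite{muratov}, and rigorous stability results are due to Ren and Wei~\cite{renwei} and to Acerbi, Chen and Choi~\cite{acc}. Global minimality of optimal symmetric lamellae has recently been proved~\cite{reggiani}; see also~\cite{calibration}. For liquid mixtures with antagonistic salts, Onuki~\cite{onuki} showed that the electric double layer lowers the interfacial tension, and Jung, Rivas and Harting~\cite{jung} related the loss of lamellae to the vanishing of this tension. These works rest on a free energy that decreases in time, which the illuminated system lacks.

Here we solve the transverse stability problem for the full illuminated model when the interfaces are thin compared with the stripes and the screening length. We construct the stripes (Result~1) and reduce their unstable spectrum to a $2\times2$ matrix, allowing any phase shift between neighboring stripes (Result~2). We then order the onsets (Result~3) and separate the effect of the period from that of the mixing energy (Result~4). The reduction to interface displacements follows the idea of the singular limit eigenvalue problem~\cite{slep}. The new ingredients are a cancellation that removes the non-gradient terms at any recombination rate, and a comparison principle for the onsets under nonlinear screening.

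\section{Determining the interfacial tension}

The order parameter $u\in(-1,1)$ is the acceptor fraction minus the donor fraction. Its bulk free energy density is~\cite{sguy}
\begin{equation}
W(u)=\frac{1-u}{2}\ln\frac{1-u}{2}+\frac{1+u}{2}\ln\frac{1+u}{2}+\frac\beta2(1-u^2)(u^2+\xi)-e_0,
\end{equation}
where $\beta>0$ and $e_0$ makes $\min W=0$. Lowering the mixing energy parameter $\xi$ deepens the well of the mixed phase $u=0$, which exists for $\xi<1+1/\beta$. Throughout we assume
\begin{equation}\label{eq:meta}
W(0)>0,
\end{equation}
so that the mixed phase is metastable or absent.

In the variable $s=u^2$ we have
\[
2\frac{\text dW}{\text ds}=B(s)-\beta(\xi-1),\qquad B(s)=\sum_{i\ge0}\frac{s^i}{2i+1}-2\beta s .
\]
The function $B$ is strictly convex and diverges at $s=1$. Hence $W$ vanishes at exactly two points $\pm u_+$, and $B'(s_+)>0$ at $s_+=u_+^2$, so that $W''(u_+)>0$. The interface profile $U$ is the increasing solution of $U''=W'(U)$ with $U(0)=0$ and $U(\pm\infty)=\pm u_+$. Its tension is
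\begin{equation}
\sigma=\int_{\mathbb R}U'^2=\int_{-u_+}^{u_+}\sqrt{2W}\dd u .
\end{equation}

We will need the dependence on $\xi$. Differentiation gives $\text ds_+/\text d\xi=\beta/B'(s_+)$ and $\partial_\xi W=\beta(s_+-s)/2$. In particular, \eqref{eq:meta} persists as $\xi$ grows. Convexity of $B$ gives $\sqrt{2W}\le b_0(s_+-s)$ for $s\le s_+$, where $b_0^2=B'(s_+)/2$. Therefore
\[
\sigma\le\tfrac43b_0u_+^3,\qquad \frac{\text d\sigma}{\text d\xi}=\int_{-u_+}^{u_+}\frac{\partial_\xi W}{\sqrt{2W}}\dd u\ge\frac{\beta u_+}{b_0}.
\]
Dividing the two bounds yields $\text d\ln\sigma/\text d\xi\ge3\,\text d\ln u_+/\text d\xi$. Thus
\begin{equation}\label{eq:sigxi}
u_+\ \text{is increasing and}\ \sigma/u_+^3\ \text{is nondecreasing in}\ \xi .
\end{equation}
For the values $\beta=0.5$, $\xi=2.65$ of~\cite{sguy}, one has $W(0.9)-W(0)\approx-0.0035$ and $W'(0.89)\approx-0.017$. So for this $\beta$ and all $\xi\ge2.65$, condition \eqref{eq:meta} holds and $u_+>0.89$.

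\section{Existence of thin-interface stripes at any D-A ratio}

The model~\cite{sgy,sguy} couples $u$ to excitons $\chi$, holes $p$, electrons $n$ and the potential $\phi$. Let $\lambda$ be its gradient energy coefficient and put $\delta=\sqrt\lambda$. We measure $\chi,p,n$, the generation rate $G$ and the permittivity $\epsilon$ in units of $\delta$, and the recombination rate $\gamma$ in units of $1/\delta$. With no approximation, the equations become
\begin{subequations}\label{eq:model}
\begin{align}
\partial_tu&=\delta D_u\nabla\cdot[(1-u^2)\nabla\mu],& \mu&=\delta^{-1}W'(u)-\delta\nabla^2u+f,\\
\partial_tp&=D_p\nabla\cdot(p\nabla\mu_p)+R,& \mu_p&=\ln p+\phi+\zeta(1+u)^2/2,\\
\partial_tn&=D_n\nabla\cdot(n\nabla\mu_n)+R,& \mu_n&=\ln n-\phi+\zeta(1-u)^2/2,\\
\partial_t\chi&=\nabla^2\chi-\chi-(1-u^2)\chi/\tau+G,& 0&=\epsilon\nabla^2\phi+p-n,
\end{align}
\end{subequations}
where
\[
f=\zeta[(1+u)p-(1-u)n],\qquad R=(1-u^2)\chi/\tau-\gamma np .
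\]
Here $\zeta$ is the charge affinity, $\tau$ the dissociation time, and $D_u,D_p,D_n$ are diffusion constants.

The \textit{thin-interface limit} is $\delta\to0$ with all other constants in \eqref{eq:model} fixed and positive. It preserves the screening length, the ratio of field energy to interfacial energy, and the ratio $\gamma\epsilon/(D_p+D_n)$ of recombination to transport. Below, $\alpha$ and $C$ denote positive constants independent of $\delta$.

Fix a period $\ell$ and a mean composition $\langle u\rangle\in(-u_+,u_+)$. The half-widths of the domains are
\[
w_\D=\frac\ell4\Big(1-\frac{\langle u\rangle}{u_+}\Big),\qquad w_\A=\frac\ell4\Big(1+\frac{\langle u\rangle}{u_+}\Big).
\]
We seek steady states on $I=(0,\ell/2)$ with Neumann conditions, and extend them evenly and periodically.

\textit{The limiting stripe.} Let $u^0=u_+\,\text{sgn}(x-w_\D)$ and define
\begin{equation}\label{eq:const}
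a=\zeta u_+,\qquad \Gamma=\gamma\,\frac{\tau+1-u_+^2}{1-u_+^2},\qquad c=\sqrt{G/\Gamma},\qquad \kappa^2=2c/\epsilon .
\end{equation}
For $u=u^0$, the equations for the other four fields are solved by
\begin{equation}\label{eq:pb}
\chi^0=\frac{\tau G}{\tau+1-u_+^2},\quad p^0=ce^{-\phi^0-\zeta u^0},\quad n^0=ce^{\phi^0+\zeta u^0},\quad \phi^0_{xx}=\kappa^2\sinh(\phi^0+\zeta u^0).
\end{equation}
Indeed, $R=0$ and $\mu_p=\mu_n$ is constant. The last equation in \eqref{eq:pb} has a unique Neumann solution, the minimizer of a strictly convex functional, and $|\phi^0|<a$ by the maximum principle.

In the domain $j=\D,\A$, regard $Y_j=|\phi^0+\zeta u^0|$ as a function of the position relative to the center of that domain. Then
\begin{equation}\label{eq:Y}
Y_j''=\kappa^2\sinh Y_j,\quad Y_j'(0)=0,\quad Y_j'(w_j)=F,\quad Y_\D(w_\D)+Y_\A(w_\A)=2a,
\end{equation}
where $F=-\phi^0_x(w_\D)>0$ is the field at the interface. From donor to acceptor the charge density $p^0-n^0$ drops by
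\[
q=\epsilon\,[Y_\D''(w_\D)+Y_\A''(w_\A)].
\]

\textit{The charges for a given $u$.} Use $\Phi=(\chi,\mu_p,\mu_n,\phi)$ as unknowns, so that $p$ and $n$ are smooth functions of $(u,\Phi)$. The steady carrier equations are equivalent to
\[
\mu_p'=J/(D_pp),\qquad \mu_n'=J/(D_nn),\qquad J'=-R .
\]
Integrate these and the equations for $\chi,\phi$ from $x=0$. There we impose $\chi'=J=\phi'=0$, and we fix the additive constant in $\phi$ by $\mu_p(0)=\mu_n(0)$. The three values $\chi(0),\mu_p(0),\phi(0)$ must be chosen so that $\chi'=J=\phi'=0$ at $x=\ell/2$. By Gronwall's inequality, this shooting map and its Jacobian are Lipschitz in $u\in L^1$, $|u|\le1$.

At \eqref{eq:pb} the Jacobian is triangular. Its diagonal entries come from
\[
\tilde\chi''=\Big(1+\frac{1-u_+^2}{\tau}\Big)\tilde\chi,\qquad
\Big[\Big(\frac1{D_pp^0}+\frac1{D_nn^0}\Big)^{-1}m'\Big]'=\gamma c^2m,\qquad
\epsilon\tilde\phi''=(p^0+n^0)\tilde\phi,
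\]
where tildes denote variations and $m=\tilde\mu_p+\tilde\mu_n$. In each equation, a solution that starts positive with zero flux ends with positive flux. So the Jacobian is invertible. For $u$ near $u^0$ in $L^1$ we obtain a solution $\Phi[u]$, and $(\Phi,\phi',J)$ is Lipschitz from $L^1$ to $L^\infty$.

\textit{The interface.} It remains to make $\mu$ constant. For $z$ near $w_\D$ let $U_z(x)=U((x-z)/\delta)$, flattened near the ends of $I$ by an exponentially small change. With $u=U_z+\delta v$ and $v(z)=0$, the equation is
\begin{equation}\label{eq:fix}
-\delta^2v''+W''(U_z)v-\mu=-f(u,\Phi[u])+O(\delta v^2)+O(e^{-\alpha/\delta}).
\end{equation}
The left side is an operator of index zero in $(v,\mu)$. We claim that it has a uniformly bounded inverse in the maximum norm.

If not, it tends to zero along a sequence with $\delta\to0$ and $\|v\|_\infty+|\mu|=1$. In the stretched coordinate $(x-z)/\delta$, a subsequence converges locally to a bounded solution of $-v''+W''(U)v=\mu$ with $v(0)=0$. Integration against $U'$ gives $\mu=0$. Then $v$ is a multiple of $U'$, so $v=0$. Outside the interface $W''(U_z)\ge\alpha$, and the maximum principle gives $v\to0$ there too. This contradicts the normalization.

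On bounded sets of $v$, the right side of \eqref{eq:fix} is bounded and has Lipschitz constant $O(\delta)$. The contraction principle gives a bounded solution, continuous in $z$. The mean of $u$ is $u_+(1-4z/\ell)+O(\delta)$, so it equals $\langle u\rangle$ for some $z=w_\D+O(\delta)$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \textit{For every $G>0$, $\ell>0$ and $|\langle u\rangle|<u_+$, and all small $\delta$, system \eqref{eq:model} has an even $\ell$-periodic steady state with mean $\langle u\rangle$. Uniformly on $I$, the quantities $u-U_z$, $\Phi-\Phi^0$, $\phi'-\phi^0_x$, $\mu_p'$ and $\mu_n'$ are $O(\delta)$, where $z=w_\D+O(\delta)$.}

\section{Transverse instability of thin-interface stripes}

We perturb the stripe of Result~1 by $(v,\tilde\chi,\tilde p,\tilde n,\tilde\phi)(x)\,e^{\eta t+iky}$ with $k>0$. All five amplitudes gain a Bloch factor $e^{i\theta}$ over one period. We identify the ZZ and CR modes of~\cite{sguy} with the odd and even perturbations at $\theta=0$. (In~\cite{sguy}, $\tilde\phi$ was discretized with Dirichlet conditions.)

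We work on the cell $(-\ell/2,\ell/2)$, with interfaces at $x_1=w_\D$ and $x_2=-w_\D$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$, and $H^{-1}$ is the dual of the space of Bloch functions in $H^1$. Until we treat long waves, $k\ge k_0$ for an arbitrary fixed $k_0>0$. All estimates are uniform in $\theta$.

\subsection{Linear analysis at arbitrary Bloch phase}

\textit{Interface modes.} Define
\[
L=-\delta\partial_x^2+\delta^{-1}W''(u)+\partial_uf,\qquad b=-\partial_u(p-n)=\zeta[(1+u)p+(1-u)n],
\]
where $\partial_u$ is taken at fixed $\Phi$. Differentiating $\mu=\text{const}$ and using Result~1 gives
\begin{equation}\label{eq:Lu}
Lu'=b\phi'+O(\delta).
\end{equation}
By \eqref{eq:fix}, $\delta u'\to U'$ in the stretched coordinate, and $\delta u''=O(1)$ at a fixed distance from the interfaces. The maximum principle for \eqref{eq:Lu} gives $|u'|\le C\delta^{-1}e^{-\alpha|x-z|/\delta}+C\delta$ on $I$.

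Let $v_1$ be $u'$ times a fixed smooth cutoff that is supported in $I$ and equals one near $x_1$. Let $v_2(x)=v_1(-x)$. The bounds above imply
\begin{equation}\label{eq:modes}
\delta\|v_i\|^2\to\sigma,\qquad \|Lv_i\|_\infty\le C,\qquad \langle v_i,Lv_i\rangle\to-F\int_{-u_+}^{u_+}b\dd u=-qF .
\end{equation}
Here and below, integrals over $u$ are taken at $\Phi=\Phi^0(w_\D)$.

For $v_\perp$ orthogonal to $v_1,v_2$ we have the gap estimate
\begin{equation}\label{eq:gap}
\langle v_\perp,Lv_\perp\rangle\ge\alpha\big(\delta\|v_\perp'\|^2+\delta^{-1}\|v_\perp\|^2\big).
\end{equation}
To see this, suppose that a sequence $v_\perp$ has Rayleigh quotient at most $o(1)$ for $\delta L$, and normalize it in the stretched coordinate. Its weak limits at the two interfaces are orthogonal to $U'$ and have nonpositive total energy for $-\partial^2+W''(U)$. They vanish, because $U'>0$ is the ground state of that operator and has energy zero. The mass therefore lies where the potential exceeds $\alpha$, a contradiction. This proves the $L^2$ part of \eqref{eq:gap}. The gradient part follows since the potential of $\delta L$ is bounded.

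Now write $v=h_1v_1+h_2v_2+v_\perp$, so that $h_i$ is the displacement of interface $i$ into the donor. Put
\[
\mathcal D=\epsilon(k^2-\partial_x^2)+p+n,\qquad \psi=-\mathcal D^{-1}(bv),
\]
and define $s_p,s_n$ by
\[
\tilde p=s_p-p[\psi+\zeta(1+u)v],\qquad \tilde n=s_n+n[\psi+\zeta(1-u)v].
\]
We measure $\tU=(v,\tilde p,\tilde n)$ in the norm
\[
\|\tU\|_*^2=|h|^2+\delta\|v_\perp'\|^2+\delta^{-1}\|v_\perp\|^2+\|s_p\|^2+\|s_n\|^2 .
\]
The $L^1$ norms of $v,\tilde p,\tilde n$ are at most $C\|\tU\|_*$, and their $L^2$ norms are at most $C\delta^{-1/2}\|\tU\|_*$.

Let $d_i$ be the unit point mass at $x_i$. The unit ball of $H^1$ is equicontinuous, and $\|v_\perp\|\le\delta^{1/2}\|\tU\|_*$. Hence, for any smooth function $\Theta(u,\Phi)$,
\begin{equation}\label{eq:conc}
\Theta v=\Big(\int_{-u_+}^{u_+}\Theta\dd u\Big)(h_1d_1+h_2d_2)+o(1)\|\tU\|_*\qquad\text{in }H^{-1}.
\end{equation}

\textit{The energy.} Poisson's equation gives $\tilde\phi=\psi+\psi_s$, where $\epsilon(k^2-\partial_x^2)\psi_s=s_p-s_n$. The linearized chemical potentials are
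\[
\tilde\mu=(L+\delta k^2)v-b\psi+\zeta(1+u)s_p-\zeta(1-u)s_n,\quad \tilde\mu_p=\frac{s_p}p+\psi_s,\quad \tilde\mu_n=\frac{s_n}n-\psi_s .
\]
In the Hermitian form $Q=\langle v,\tilde\mu\rangle+\langle\tilde p,\tilde\mu_p\rangle+\langle\tilde n,\tilde\mu_n\rangle$ the cross terms cancel, leaving
\begin{equation}\label{eq:Q}
Q=\langle v,(L+\delta k^2)v\rangle+\langle bv,\mathcal D^{-1}bv\rangle+\int\Big(\frac{|s_p|^2}p+\frac{|s_n|^2}n\Big)\dd x+\langle s_p-s_n,\psi_s\rangle .
\end{equation}
The last term is nonnegative. Since $p+n\to p^0+n^0$ in $L^1$, the operator $\mathcal D^{-1}:H^{-1}\to H^1$ converges in norm, uniformly in $k\ge0$. By \eqref{eq:conc}, we need its limit only at the two interfaces.

Let $N_j^{\rm e}(k)$ and $N_j^{\rm o}(k)$ be the values of $g'(w_j)/g(w_j)$ for the even and the odd solution of
\begin{equation}\label{eq:lin}
g''=(k^2+\kappa^2\cosh Y_j)\,g .
\end{equation}
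Constancy of the Wronskian gives $N_j^{\rm o}>N_j^{\rm e}>0$. Put $\Delta_j=(N_j^{\rm o}-N_j^{\rm e})/2$ and $\bar N=\sum_j(N_j^{\rm o}+N_j^{\rm e})/2$. Matching the solutions of \eqref{eq:lin} shows that the limiting Green's matrix at $x_1,x_2$ is $(\epsilon N)^{-1}$, where
\begin{equation}\label{eq:N}
N(k,\theta)=\begin{pmatrix}\bar N&-\Delta_\D-\Delta_\A e^{i\theta}\\-\Delta_\D-\Delta_\A e^{-i\theta}&\bar N\end{pmatrix}.
\end{equation}
At $k=0$ the odd solution of \eqref{eq:lin} is $Y_j'$. Hence
\[
N_0:=N_\D^{\rm o}(0)+N_\A^{\rm o}(0)=q/(\epsilon F).
\]
Inserting \eqref{eq:modes}--\eqref{eq:conc} into \eqref{eq:Q}, we obtain
\begin{gather}
Q=h^\dagger\Lambda h+Q_\perp(v_\perp,s_p,s_n)+o(1)\big(\|\tU\|_*^2+k^2|h|^2\big),\label{eq:Qlim}\\
\Lambda(k,\theta)=\sigma k^2-\epsilon F^2N_0\,\big(1-N_0N^{-1}\big),\label{eq:Lam}
\end{gather}
with $Q_\perp\ge\alpha(\|\tU\|_*^2-|h|^2)$.

\textit{Cancellation of the non-gradient terms.} We must show that $Q$ controls stability although \eqref{eq:model} is not a gradient flow. Put $\eta=\delta\omega$. Since $np=\exp[\mu_p+\mu_n-\zeta(1+u^2)]$, the linearized equations are
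\begin{equation}\label{eq:evp}
\omega v=-K_u\tilde\mu,\qquad \delta\omega\,(\tilde p,\tilde n)=-K_c(\tilde\mu_p,\tilde\mu_n)+E .
\end{equation}
The self-adjoint operators $K_u$ and $K_c$ are defined by the $H^1$-coercive forms
\begin{align*}
\langle g,K_ug\rangle&=D_u\int(1-u^2)(|g'|^2+k^2|g|^2)\dd x,\\
\langle g,K_cg\rangle&=\int\big[D_pp(|g_p'|^2+k^2|g_p|^2)+D_nn(|g_n'|^2+k^2|g_n|^2)+\gamma np|g_p+g_n|^2\big]\dd x .
\end{align*}
Everything that violates detailed balance is contained in
\begin{gather*}
E=\big(D_p(\tilde p\mu_p')'+R_1,\ D_n(\tilde n\mu_n')'+R_1\big),\\
R_1=2u(\zeta\gamma np-\chi/\tau)\,v+(1-u^2)\tilde\chi/\tau,\\
\big[\eta+k^2-\partial_x^2+1+(1-u^2)/\tau\big]\tilde\chi=(2u\chi/\tau)\,v .
\end{gather*}
At fixed $\Phi$, both coefficients of $v$ here are \textit{odd in} $u$. Their integrals in \eqref{eq:conc} therefore vanish. For $\text{Re}\,\eta\ge-1/2$ it follows that $\tilde\chi=o(1)\|\tU\|_*$ in $H^1$, and then that $R_1=o(1)\|\tU\|_*$ in $H^{-1}$. Moreover $\|\tilde p\mu_p'\|+\|\tilde n\mu_n'\|\le C\delta^{1/2}\|\tU\|_*$ by Result~1. Thus
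\begin{equation}\label{eq:E}
\|E\|_{H^{-1}}=o(1)\|\tU\|_*,
\end{equation}
with no smallness assumption on $\gamma$, $1/D_p$ or $1/D_n$.

\textit{Reduction.} Apply $K_u^{-1}$ and $K_c^{-1}$ to \eqref{eq:evp} and pair with a test vector. The eigenfunctions are then exactly the null vectors of the sesquilinear form
\begin{equation}\label{eq:B}
\mathcal B=\omega P+Q+\mathcal B_E,\qquad P=\langle v,K_u^{-1}v\rangle+\delta\langle(\tilde p,\tilde n),K_c^{-1}(\tilde p,\tilde n)\rangle\ge0 .
\end{equation}
Here $\mathcal B_E=-\langle g,E\rangle$, where $g$ is $K_c^{-1}$ applied to the carrier components of the test vector. By \eqref{eq:E} and the $L^1$ bounds, $\mathcal B_E=o(1)$ in the norm $\|\cdot\|_*$. Taking the real part of \eqref{eq:B} and using \eqref{eq:Qlim}, we find for small $\delta$ that
\begin{equation}\label{eq:stab}
h^\dagger\Lambda h\ge\alpha(1+k^2)|h|^2\quad\Longrightarrow\quad\text{no eigenvalue has }\text{Re}\,\eta\ge0 .
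\end{equation}
This also holds within each symmetry class. It covers all large $k$, because $\Lambda\ge\sigma k^2-qF$.

Now let $k$ be bounded. Let $N^{(0)}$ be the matrix \eqref{eq:N} built from $N_j^{\rm e}=k\tanh kw_j$ and $N_j^{\rm o}=k\coth kw_j$. The coefficient $1-u^2$ tends to $1-u_+^2$ boundedly and almost everywhere, so $K_u^{-1}d_i$ converges in $H^1$. Then \eqref{eq:conc} gives
\[
P=h^\dagger M^{-1}h+o(1)\|\tU\|_*^2,\qquad M=\frac{D_u(1-u_+^2)}{4u_+^2}\,N^{(0)}>0 .
\]
For an eigenfunction with $\text{Re}\,\omega\ge0$, the real part of \eqref{eq:B} gives $\|\tU\|_*\le C|h|$. Hence $P\ge\alpha|h|^2$ and $|\omega|P\le C|h|^2$, so $\omega$ lies in a fixed disc.

On any fixed disc, $\mathcal B$ is coercive on the subspace $h=0$, and its coupling to $h$ is $o(1)$. Eliminating that subspace leaves a $2\times2$ system, analytic in $\omega$:
\begin{equation}\label{eq:S}
S(\omega)h=0,\qquad S(\omega)=\omega M^{-1}+\Lambda+o(1).
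\end{equation}
By Rouch\'e's theorem, $\det S$ has exactly two zeros in a large disc, and they converge to the eigenvalues of $-M\Lambda$. These limits are real.

At $\theta=0$ and $\theta=\pi$, reflection symmetry splits the problem into the classes $h_1=\pm h_2$. Each class is a real problem with one zero in the disc, so that zero is real. This gives four modes $X$, with the following eigenvalues $N_X$ of $N$:
\[
\begin{array}{l|c|c|c|l}
X&\theta&h_2/h_1&N_X&\text{deformation}\\ \hline
\ZZ&0&-1&N_\D^{\rm o}+N_\A^{\rm o}&\text{both domains bend}\\
\SD&\pi&+1&N_\D^{\rm e}+N_\A^{\rm o}&\text{donor pinches, acceptor bends}\\
\SA&\pi&-1&N_\D^{\rm o}+N_\A^{\rm e}&\text{acceptor pinches, donor bends}\\
\CR&0&+1&N_\D^{\rm e}+N_\A^{\rm e}&\text{both domains pinch}
\end{array}
\]
In the \textit{staggered} modes SD and SA, the necks of one stripe face the bulges of the next stripe of the same material. We write $\Lambda_X$ and $M_X$ for the corresponding eigenvalues of $\Lambda$ and $M$, and define the \textit{critical tension}
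\begin{equation}\label{eq:sigX}
\sigma_X=\epsilon F^2\sup_{k>0}\frac{T_X(k)}{k^2},\qquad T_X(k)=N_0\Big(1-\frac{N_0}{N_X(k)}\Big).
\end{equation}
Then $\Lambda_X\ge(\sigma-\sigma_X)k^2$, and $\Lambda_X$ takes negative values exactly when $\sigma<\sigma_X$. For general $\theta$ the eigenvalues of $N$ are $\bar N\pm|\Delta_\D+\Delta_\A e^{i\theta}|$, which lie between $N_\CR$ and $N_\ZZ$. Hence $\Lambda(k,\theta)\ge\Lambda_\ZZ(k)$.

\textit{Long waves.} Finally we remove the restriction $k\ge k_0$ at $\theta=0$.

In the even class, $N_\CR(0)<N_0$ gives $\Lambda_\CR(0)>0$, and \eqref{eq:Qlim} is uniform in $k>0$. So \eqref{eq:stab} applies once the bound on $\mathcal B_E$ is uniform. The pairing $\langle g,E\rangle$ does not change when a constant multiple of $(1,-1)$ is added to $g$. We may thus replace $g$ by its component that is $K_c$-orthogonal to $(1,-1)$. This component satisfies $\int(D_ppg_p-D_nng_n)\dd x=0$. On such functions $K_c$ is $H^1$-coercive uniformly in $k$, which gives the required bound.

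In the odd class, $K_u$, $K_c$, $\mathcal D$ and $k^2-\partial_x^2$ remain coercive for complex $k^2$ near zero, by Poincar\'e's inequality. The bound on unstable $\omega$ and the reduction \eqref{eq:S} therefore extend to $k=0$. They give a scalar $S(\omega,k^2)$, analytic in both variables, that converges uniformly to $\omega/M_\ZZ+\Lambda_\ZZ$. Both functions vanish at $(0,0)$; for $S$ this is translation invariance. By Cauchy's estimates they differ by $o(1)(|\omega|+k^2)$. If $\sigma>\sigma_\ZZ$, $k>0$ and $\text{Re}\,\omega\ge0$, the limit has modulus at least $\alpha(|\omega|+k^2)$. So $S\ne0$, and the proof of the next statement is complete.

\medskip\noindent\textbf{Result 2.} \textit{Uniformly in $\theta$ and in $k$ in compact subsets of $(0,\infty)$, the stripe has two eigenvalues for which $\eta/\delta$ tends to the eigenvalues of $-M\Lambda$, and all others have $\text{Re}\,\eta<0$. In particular,}
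\begin{equation}
\eta_X(k)=\delta M_X(k)\big[\epsilon F^2T_X(k)-\sigma k^2\big]+o(\delta).
\end{equation}
\textit{Given $k_0>0$, the following hold for all small $\delta$.}
\begin{enumerate}
\item[(i)] \textit{If $\sigma<\sigma_X$, mode $X$ has a positive eigenvalue on an interval of $k$.}
\item[(ii)] \textit{If $\sigma>\sigma_X$, all eigenvalues of that class have $\text{Re}\,\eta<0$. This holds for every $k>0$ for ZZ and CR, and for $k\ge k_0$ for SD and SA.}
\item[(iii)] \textit{If $\sigma>\sigma_\ZZ$, all eigenvalues have $\text{Re}\,\eta<0$ for every $\theta$ and every $k\ge k_0$.}
\end{enumerate}

\subsection{Ordering of the bending and the pinching onsets}

The \textit{onset} of mode $X$ is $G_X=\inf\{G:\sigma_X(G)>\sigma\}$.

We first evaluate $\sigma_\ZZ$. Let $\nu_i>0$ and $g_i$ be the Dirichlet eigenvalues and normalized eigenfunctions of $-\partial_x^2+(p^0+n^0)/\epsilon$ on $I$. The number $1/N_\ZZ(k)$ is the diagonal value at $w_\D$ of the Green's function of this operator plus $k^2$. Hence
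\[
\frac1{k^2}\Big(\frac1{N_0}-\frac1{N_\ZZ(k)}\Big)=\sum_i\frac{g_i(w_\D)^2}{\nu_i(\nu_i+k^2)} .
\]
This decreases strictly with $k$. Its limit at $k=0$ is the squared $L^2$ norm of the Green's function with source at $w_\D$, which is $-\phi^0_x/(FN_0)$. Thus bending starts at long waves, and
\begin{equation}\label{eq:sigZZ}
\sigma_\ZZ=\epsilon\int_0^{\ell/2}(\phi_x^0)^2\dd x .
\end{equation}
The difference $\sigma-\sigma_\ZZ$ has the form of the equilibrium tension in~\cite{onuki,jung}. By Result~2, its sign decides stability in the driven system as well.

For the three pinching modes, $N_X(0)<N_0$ and $N_X(k)\to\infty$ as $k\to\infty$. The supremum in \eqref{eq:sigX} is therefore positive, is attained at some $k>0$, and is continuous in $G$. Since $N_\CR<N_\SD,N_\SA<N_\ZZ$ at each $k$,
\begin{equation}\label{eq:order}
0<\sigma_\CR<\sigma_\SD,\sigma_\SA<\sigma_\ZZ\qquad\text{for every }G>0 .
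\end{equation}

Scaling $x$ by $\kappa$ gives $\sigma_X=\epsilon\kappa\,\Sigma_X(\kappa\ell)$, where $\Sigma_X$ also depends on $a$ and $w_\D/w_\A$. To study $\Sigma_X$, set $\kappa=1$ and let
\[
\mathcal J(\ell)=\min_\phi\int_I\big[\phi_x^2/2+\cosh(\phi+\zeta u^0)\big]\dd x .
\]
Rescaling $I$ to a fixed interval and differentiating gives $\Sigma_\ZZ=\mathcal J-\ell\mathcal J'$. For a fixed value of $\phi(w_\D)$ in $(-a,a)$, the contribution of domain $j$ has derivative $\cosh Y_j-Y_j'^2/2=\cosh Y_j(0)$ with respect to $w_j$. This decreases strictly with $w_j$. So $\mathcal J$ is a minimum of strictly concave functions of $\ell$, and is itself strictly concave. Hence $\Sigma_\ZZ$ is strictly increasing.

Next let $\ell\to\infty$. By comparison, $Y_j\le2a\cosh x/\cosh w_j$. With \eqref{eq:Y}, this shows that both profiles converge to the half-line solution with $Y=a$ at the interface and $|Y'|=2\sinh(Y/2)$. Therefore
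\[
\Sigma_\ZZ\to2\int_0^a2\sinh(Y/2)\dd Y=16\sinh^2(a/4).
\]
The solutions of \eqref{eq:lin} decay exponentially away from the interface, so at fixed $k$ all four $N_X$ have the same limit. The Green's function argument, now on the whole line, shows that the limit of $F^2T_X/k^2$ tends to $16\sinh^2(a/4)$ as $k\to0$. This is a lower bound for $\liminf\Sigma_X$, and \eqref{eq:order} supplies the upper bound. Thus every $\Sigma_X$ tends to $16\sinh^2(a/4)$.

By \eqref{eq:const}, $G=\Gamma\epsilon^2\kappa^4/4$. Each $\sigma_X$ therefore runs continuously from $0$ to $\infty$ with $G$, and \eqref{eq:order} orders the onsets.

\medskip\noindent\textbf{Result 3.} \textit{For every period and composition, the onsets are finite, do not depend on $D_u,D_p,D_n$, and satisfy}
\begin{equation}\label{eq:main}
G_\infty<G_\ZZ<G_\SD,G_\SA<G_\CR,\qquad G_\infty=\Gamma\Big[\frac{\sigma^2}{512\,\epsilon\sinh^4(a/4)}\Big]^2 .
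\end{equation}
\textit{In the sense of Result~2, the stripes are transversely stable for $G<G_\ZZ$ and unstable for $G>G_\ZZ$. The onset $G_\ZZ$ decreases strictly with $\ell$. All four onsets tend to $G_\infty$ as $\ell\to\infty$, so the lower bound is sharp.}
\medskip

The onsets are also elementary for weak screening, $\sigma\ell/\epsilon\to0$, where $\Lambda$ becomes the stiffness of Coulomb lamellae~\cite{muratov,renwei}. In this case $\kappa\ell\to0$ at each onset, $N\to N^{(0)}$, and $F^2$ is asymptotically proportional to $G$. For $\langle u\rangle=0$ we have $F\simeq c\ell\sinh a/(2\epsilon)$. With $s=k\ell/4$, Eqs.~\eqref{eq:sigX} and \eqref{eq:sigZZ} give $G_\ZZ\simeq24\,\Gamma\epsilon\sigma/(\ell^3\sinh^2a)$ and
\[
\frac{G_{\SD}}{G_\ZZ}=\frac{G_{\SA}}{G_\ZZ}\to\Big[3\max_s\frac{s-\tanh2s}{s^3}\Big]^{-1}\approx2.23,\qquad
\frac{G_\CR}{G_\ZZ}\to\Big[3\max_s\frac{s-\coth s}{s^3}\Big]^{-1}\approx2.59 .
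\]

Asymmetry can widen the gap between the pinching onsets without bound. In the same limit $N_0=1/w_\D+1/w_\A$ and $N_\CR<2k$. So $T_\CR>0$ requires $k>N_0/2$, and $\sigma_\CR\le4\epsilon F^2w_\D$. On the other hand, the choice $k=2/w_\A$ gives $\sigma_\SA\ge\epsilon F^2w_\A[(2\tanh2-1)/4+o(1)]$ as $w_\D/w_\A\to0$. Thus $G_\CR/G_\SA$ grows at least in proportion to $w_\A/w_\D$.

\subsection{Separating the effects of the period and the mixing energy}

We now take $\langle u\rangle=0$, so that $Y_\D=Y_\A=Y$. A change of $\xi$ alters $\sigma$, $a$ and $\Gamma$ together, and we need to compare critical tensions of different profiles.

\textit{A comparison principle.} Use $r=Y'/F\in[0,1]$ as the coordinate, and put $\rho(r)=\text dr/\text dx=Y''/F$. Let $\rho_0=\rho(0)$ and $V=\kappa^2\cosh Y(0)$. The first integral $\kappa^2\cosh Y=V+F^2r^2/2$ gives
\begin{equation}\label{eq:rho}
\rho^2=\rho_0^2+Vr^2+\frac{F^2r^4}4,\quad \frac\ell4=\int_0^1\frac{\text dr}\rho,\quad \kappa^4=V^2-F^2\rho_0^2,\quad \cosh a=\frac{V+F^2/2}{\kappa^2}.
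\end{equation}
Conversely, any positive $\rho_0,V,F$ with $V>F\rho_0$ define a profile through \eqref{eq:rho}. Note that $N_0=2\rho(1)$ and $\kappa^2\cosh Y=\rho\rho_r/r$.

The quantity $T_X$ is the minimum of $N_Xg_*^2-2N_0g_*+N_0$ over real $g_*$. Also, $N_Xg_*^2$ is the least energy of \eqref{eq:lin} on the two half-domains with interface value $g_*$. Hence
\begin{gather}
T_X(k)=\min\sum_{j=\D,\A}\Big[\mathcal A_\rho(g_j)+k^2\int_0^1\frac{g_j^2}\rho\dd r\Big],\label{eq:var}\\
\mathcal A_\rho(g)=\int_0^1\Big(\rho g_r^2+\frac{\rho_r}rg^2\Big)\dd r+\rho(1)[1-2g(1)].\nonumber
\end{gather}
The minimum is over $g_\D(1)=g_\A(1)$, with $g_j(0)=0$ if mode $X$ is odd in domain $j$. The functional $\mathcal A_\rho$ is \textit{linear} in $\rho$. If $\nu(r)\ge0$ is smooth and even with $\nu(0)=0$, integration by parts gives
\[
\mathcal A_\nu(g)=\int_0^1\nu\,(g_r-g/r)^2\dd r+\nu(1)[1-g(1)]^2\ge0 .
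\]

Mark a second profile by hats. Suppose that $m_-\le\hat\rho/\rho\le m_+$, where $m_->0$ and the upper bound is attained at $r=0$. Taking $\nu=m_+\rho-\hat\rho$ gives $\mathcal A_{\hat\rho}\le m_+\mathcal A_\rho$. Then \eqref{eq:var} gives $\hat T_X(k)\le m_+T_X(k/\sqrt{m_+m_-})$, and so
\begin{equation}\label{eq:comp}
\sigma_X/F^2\ge m_-\,\hat\sigma_X/\hat F^2\qquad\text{for all four modes.}
\end{equation}
By \eqref{eq:rho}, $\hat\rho^2/\rho^2$ is a weighted mean of $\hat\rho_0^2/\rho_0^2$, $\hat V/V$ and $\hat F^2/F^2$. So \eqref{eq:comp} applies whenever the first of these ratios is the largest, with $m_-^2$ equal to the smallest.

\textit{The period.} Fix $\kappa=1$ and $a$, and let $\hat\ell<\ell$. Then $\hat V>V$. Since $F^2=2(\cosh a-V)$ and $\rho_0^2=(V^2-1)/F^2$, we have
\[
\hat\rho_0^2/\rho_0^2>\hat V/V>1>\hat F^2/F^2 .
\]
Equation \eqref{eq:comp} gives $\sigma_X\ge(F/\hat F)\hat\sigma_X>\hat\sigma_X$. Every $\Sigma_X$ is thus strictly increasing, and $\sigma_X$ increases strictly with both $G$ and $\ell$.

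\textit{The mixing energy.} Fix $\ell$, let $\zeta\le5$, and take $\xi_1<\xi_2$. By \eqref{eq:sigxi}, $a_1<a_2$. Let the hatted profile be the one at $\xi_2$ and $G=G_X(\xi_2)$, so that $\hat\sigma_X=\sigma(\xi_2)$. We construct a profile that is unstable at $\xi_1$.

Keep $F=\hat F$, raise $V$ from $\hat V$, and lower $\rho_0$ so that $\ell$ stays fixed. This is always possible, because the integral in \eqref{eq:rho} diverges as $\rho_0\to0$. Along this path $\kappa$ increases and $V/\kappa^2$ decreases to one. Hence $a$ decreases continuously to zero, and we stop at $a=a_1$. The quantity
\[
2\kappa^2\sinh^2(a/2)=\frac{F^2\rho_0^2}{V+\kappa^2}+\frac{F^2}2
\]
decreases along the path as well. Consequently
\begin{equation}\label{eq:path}
\sqrt{\hat V/V}>\frac{\hat\kappa}\kappa>\frac{\sinh(a_1/2)}{\sinh(a_2/2)}\ge\Big(\frac{a_1}{a_2}\Big)^3 .
\end{equation}
The last step uses $(a/2)\coth(a/2)<3$ for $a\le5$.

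Now \eqref{eq:comp} applies with $m_-^2=\hat V/V$. Together with \eqref{eq:path} and \eqref{eq:sigxi}, it gives
\[
\sigma_X>(a_1/a_2)^3\sigma(\xi_2)\ge\sigma(\xi_1).
\]
The new profile is therefore unstable at $\xi_1$, that is, $G_X(\xi_1)\le\Gamma(\xi_1)\epsilon^2\kappa^4/4$. Comparing this with $G_X(\xi_2)=\Gamma(\xi_2)\epsilon^2\hat\kappa^4/4$ through the middle inequality of \eqref{eq:path}, we see that $G_X\sinh^4(a/2)/\Gamma$ increases strictly with $\xi$.

Finally, differentiation in $u_+$ shows that $\Gamma/\sinh^4(a/2)$ is nondecreasing whenever
\begin{equation}\label{eq:cond}
\frac{\tau u_+}{(1-u_+^2)(\tau+1-u_+^2)}\ge\zeta\coth\frac{\zeta u_+}2 .
\end{equation}
The left side increases with $u_+$ and the right side decreases, so \eqref{eq:cond} persists as $\xi$ grows. For $\zeta=4$, $\tau=100$ and $u_+=0.89$, the left side exceeds $4.27$ and the right side is below $4.24$.

\medskip\noindent\textbf{Result 4.} \textit{Let $\langle u\rangle=0$. Each of the four modes is stable for $G<G_X$ and unstable for $G>G_X$, and $G_X$ decreases strictly with the period. If $\zeta\le5$ and \eqref{eq:meta} and \eqref{eq:cond} hold at $\xi_1$, then at every fixed period all four onsets increase strictly with $\xi\ge\xi_1$. For $\beta=0.5$, $\zeta=4$ and $\tau=100$, as in~\cite{sguy}, this holds on the whole range $\xi\ge2.65$, for all $\epsilon$, $\gamma$ and diffusion constants.}

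\section{Discussion}

For thin interfaces, we have replaced the numerical stability diagram of~\cite{sguy} by a proved criterion that covers all periods, compositions and kinetic constants. The reason is a symmetry. Generation and recombination balance at the same chemical potential in the two pure phases, so moving an interface creates no net carriers at leading order. Stability then depends only on the tension $\sigma$ and the profile \eqref{eq:Y}. The onset formulas keep their form in the units of~\cite{sguy} if $\sigma$ is replaced by $\sqrt\lambda\,\sigma$. They also apply to lamellae in three dimensions, with $k$ the length of the in-plane wavevector.

Three conclusions bear on design. First, stripes that are stable to long-wave bending are stable to pinching, and $G\le G_\infty$ guarantees this for any period and composition. Second, the cross-roll onset overestimates the illumination that stripes tolerate before pinching, because the staggered modes always come earlier. Third, a deep mixed-phase well is not in itself protective. Under the conditions of Result~4 it lowers every onset, whereas a shorter period raises every onset.

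The last conclusion is compatible with the curves computed in~\cite{sguy}. There the period was tied to the critical wavelength of the uniform state, which grows from $8.81$ at $\xi=2.65$ to $11.66$ at $\xi=2.8$. That scan therefore combines two changes which, by Result~4, act in opposite directions for thin interfaces. Moreover, our proofs give no numerical bound on how small $\delta$ must be, and we make no quantitative claim at the value $\lambda=0.1$ used there. What we have shown is that the proposed rule is not a general property of the model, and that its opposite holds at a fixed period for sufficiently thin interfaces.

Several questions remain open. Our analysis is linear and concerns the bulk, so it does not address the enhancement of pinching near current-carrying electrodes reported in~\cite{sguy}. We have not treated the limit $k\to0$ at $\theta\ne0$, and the monotonicity of the pinching onsets is proved only for symmetric blends. Condition \eqref{eq:meta} also excludes the triple point, where the mixed phase can fill layers of finite width and the cancellation \eqref{eq:E} need not hold.

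\end{document}
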